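# Deficiency indices of block Jacobi matrices with prescribed sizes of entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study block Jacobi matrices whose $p\times p$ entries are known only through the bounds $\|A_n^{-1}\|^{-1}\ge a_n$ and $\|B_n\|\le b_n$. For arbitrary sequences $a$ and $b$ we find all pairs of deficiency indices that such matrices can have. There are exactly three answers: only $(0,0)$; all pairs $(k,k)$; all pairs permitted by the theorems of Krein and Kogan. The first holds if and only if an explicit series diverges. The Carleman and Dennis–Wall series are its two simplest instances.

As applications we find all deficiency indices of matrix Schrödinger operators with point interactions on a given set, and show that Dirac operators with point interactions on a finite interval always have equal indices. We also describe all $q$ for which the bound $V(x)\ge q(|x|)$ forces $-\Delta+V$ to be essentially selfadjoint.

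## 1. Introduction

Consider an infinite block Jacobi matrix
$$
\mathbf J=\begin{pmatrix}A_0&B_0&0&\cdots\\ B_0^*&A_1&B_1&\cdots\\ 0&B_1^*&A_2&\cdots\\ \vdots&\vdots&\vdots&\ddots\end{pmatrix},\qquad A_n=A_n^*,\ B_n\in\mathbb C^{p\times p},\quad \det B_n\ne0 .
$$
The same letter denotes the closure of the operator that it defines on finitely supported vectors of $\ell^2(\mathbb N_0;\mathbb C^p)$. The deficiency indices $n_\pm(\mathbf J)=\dim\ker(\mathbf J^*\mp i)$ govern uniqueness in the matrix moment problem. By the results of Krein [16] and Kogan [12], the pair $(n_+,n_-)$ lies in
$$
\mathfrak K_p=\{(k,l):0\le k,l\le p-1\}\cup\{(p,p)\}.
$$
Dyukarev [8] showed that every pair in $\mathfrak K_p$ occurs.

The indices can be expressed through orthogonal polynomials at a non-real point (see [1, 16], and [9] for a recent numerical use). The central problem is to read them from the entries. The oldest result of this kind is the following.

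**Theorem 1.1** (Carleman test, [1, Theorem VII.2.9]). *If $\sum\|B_n\|^{-1}=\infty$, then $\mathbf J=\mathbf J^*$.*

Tests that exploit a large diagonal were found for $p=1$ by Dennis and Wall [7] and by Petropoulou and Velázquez [20]. For block matrices they were found by Braeutigam and Mirzoev [2] and by Budyka and Malamud [4]; see also the survey [5]. All these conditions are only sufficient. Here we determine exactly what the sizes of the entries can say about the indices.

Put $\mu(A)=\min_{|h|=1}|Ah|$, so that $\mu(A)=\|A^{-1}\|^{-1}$ for invertible $A$. Fix sequences $a_n\ge0$ and $b_n>0$, and let
$$
\mathcal J_p(a,b)=\{\mathbf J:\ \mu(A_n)\ge a_n,\ \|B_n\|\le b_n\ \text{ for all } n\}.
$$
The blocks need not commute, and $A_n$ may be indefinite. Let $\mathcal J_p^+(a,b)$ be the subclass given by $A_n\ge a_nI_p$ and $B_n=b_nI_p$.

The answer involves the scalar matrix
$$
(Ly)_n=a_ny_n-b_{n-1}y_{n-1}-b_ny_{n+1}.
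$$
For $m<n$ let $L_{(m,n)}$ be its principal submatrix with indices strictly between $m$ and $n$. The empty matrix counts as positive definite and has determinant $1$. We call the integer segment $I=[m,n]$ *admissible* if $L_{(m,n)}$ is positive definite. We set
$$
K(m,n)=\frac{\det L_{(m,n)}}{b_mb_{m+1}\cdots b_{n-1}},\qquad
\omega(I)=\Big(\sum_{k,l\in I,\ k<l}K(k,l)^2\Big)^{1/2}.
$$
The matrix $L$ is *oscillatory* if for every $m$ some segment $[m,n]$ is not admissible. Our basic condition is
$$
\sum_j\omega(I_j)=\infty\quad\text{for some sequence of pairwise disjoint admissible segments } I_j. \tag{S}
$$

**Theorem 1.2.** *Let $\mathfrak D$ be the set of pairs $(n_+(\mathbf J),n_-(\mathbf J))$ with $\mathbf J\in\mathcal J_p(a,b)$.*

* **(A)** *If (S) holds, then $\mathfrak D=\{(0,0)\}$.*
* **(B)** *If (S) fails and $L$ is not oscillatory, then $\mathfrak D=\{(k,k):0\le k\le p\}$.*
* **(C)** *If (S) fails and $L$ is oscillatory, then $\mathfrak D=\mathfrak K_p$.*

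*In each case every pair in $\mathfrak D$ is attained in $\mathcal J^+_p(a,b)$.*

No regularity of $a$ or $b$ is assumed. For a given matrix one takes $a_n=\mu(A_n)$ and $b_n=\|B_n\|$. Then (S) is a test for selfadjointness, and non-oscillation of $L$ is a test for $n_+=n_-$. No test that uses only these two sequences can do better (Remark 4.4). In cases (B) and (C) the theorem lists the possible indices; it does not compute them for an individual matrix.

Section 2 introduces the tools. Section 3 proves that (S) is necessary and sufficient for the whole class to be selfadjoint. Section 4 constructs matrices with unequal indices and completes the proof of Theorem 1.2. Sections 5 and 6 treat differential operators, and Section 7 compares the results with earlier ones.

**Notations.** Inner products are linear in the first argument. By von Neumann's formula, the indices $n_+$ and $n_-$ of a symmetric operator $T$ are the numbers of positive and negative squares of the form $\operatorname{Im}(T^*u,u)$ on $\operatorname{dom}T^*$. Bounded symmetric perturbations do not change them. Conjugation by $\operatorname{diag}((-1)^n)$ replaces $B_n$ by $-B_n$, so we may construct elements of $\mathcal J_p^+(a,b)$ with $B_n=-b_nI_p$.

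# Part I. General block Jacobi matrices

## 2. Majorants and profiles

The domain of $\mathbf J^*$ consists of all $u\in\ell^2$ with $\mathbf Ju\in\ell^2$. Summation by parts gives
$$
\operatorname{Im}\sum_{l\le n}\langle(\mathbf Ju)_l,u_l\rangle=\operatorname{Im}\langle B_nu_{n+1},u_n\rangle . \tag{2.1}
$$

Let $y_n\in\mathbb R^2$ solve $(Ly)_n=0$ for $n\ge1$, with $b_0\det(y_0,y_1)=1$. Then $b_n\det(y_n,y_{n+1})=1$ for all $n$, and
$$
K(m,n)=\det(y_m,y_n).
$$
Indeed, both sides satisfy the same recurrence in $n$ and have the same initial values.

Choose the polar angles $\varphi_n$ of $y_n$ so that $0<\varphi_{n+1}-\varphi_n<\pi$. By Sylvester's criterion, $[m,n]$ is admissible if and only if $K(m,l)>0$ for $m<l\le n$. This means that $\varphi_n-\varphi_m<\pi$. In particular, $L$ is oscillatory if and only if $\varphi_n\to\infty$.

**Definition 2.1.** A positive sequence $g$ is a *majorant* on an interval of integers if $g_mg_n\ge K(m,n)$ for every admissible $[m,n]$ in that interval. Given $g$, we write
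$$
\kappa(m,n)=\frac{K(m,n)}{g_mg_n}.
$$

**Lemma 2.2.** *Let $g$ be a majorant on an admissible segment $I$, and let $m_1<n_1\le m_2<n_2\le\dots$ be points of $I$. Then $\sum_j\kappa(m_j,n_j)\le4$.*

*Proof.* Put $v_n=y_n/g_n$. Choose $\alpha,\beta\in I$ maximizing $D=\det(v_\alpha,v_\beta)$; then $0<D\le1$. By Cramer's rule, all $\pm v_n$ with $n\in I$ lie in the parallelogram $\{sv_\alpha+tv_\beta:|s|,|t|\le1\}$, whose area is $4D$. The vectors $v_n$ turn monotonically through an angle less than $\pi$. Hence the triangles with vertices $0,v_{m_j},v_{n_j}$ and their reflections in the origin have disjoint interiors. Their total area is $\sum\kappa(m_j,n_j)$. ∎

**Definition 2.3.** A positive sequence $\rho=(\rho_n)_{n\ge N}$ is a *profile* if $t_n:=b_n\rho_n\rho_{n+1}\ge1$ for $n\ge N$ and
$$
a_n\le a_n[\rho]:=\frac{\sqrt{t_{n-1}^2-1}+\sqrt{t_n^2-1}}{\rho_n^2},\qquad n>N. \tag{2.2}
$$
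For a profile we put
$$
\theta_n[\rho]=\arcsin(1/t_n),\qquad \psi_n=\sum_{N\le l<n}\theta_l[\rho],\qquad z_n[\rho]=\rho_ne^{i\psi_n}.
$$

This is a discrete form of Milne's amplitude and phase method [18], with his equation replaced by an inequality.

**Lemma 2.4.** *Let $\rho$ be a profile and $z=z[\rho]$. Then*
$$
b_n\operatorname{Im}(\bar z_nz_{n+1})=1\quad(n\ge N),\qquad a_n[\rho]z_n=b_{n-1}z_{n-1}+b_nz_{n+1}\quad(n>N), \tag{2.3}
$$
*and for every admissible $[m,n]\subset[N,\infty)$*
$$
K(m,n)\le\rho_m\rho_n\sin(\psi_n-\psi_m). \tag{2.4}
$$
*If $\rho\in\ell^2$, then $\mathcal J_1^+(a,b)$ contains a matrix with indices $(1,1)$.*

*Proof.* The identity $b_n\bar z_nz_{n+1}=\sqrt{t_n^2-1}+i$ gives (2.3). Consequently the right side of (2.4), which equals $\operatorname{Im}(\bar z_mz_n)$, is the function $K$ built from the diagonal $a_n[\rho]$. Adding a nonnegative diagonal matrix to a positive definite one does not decrease the determinant. This proves (2.4).

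Now take the Jacobi matrix with off-diagonal entries $-b_n$ and with diagonal $a_n[\rho]$ for $n>N$, $a_n$ for $n\le N$. If $\rho\in\ell^2$, then $z$, extended by zero, lies in the domain of its adjoint. The right side of (2.1) equals $-1$ for $n\ge N$, so this real matrix is not selfadjoint. ∎

## 3. The selfadjointness criterion

**Theorem 3.1.** *For every $p$ the following statements are equivalent:*

* *(i) $\mathcal J_p(a,b)$ contains a matrix that is not selfadjoint;*
* *(ii) there is a square summable profile;*
* *(iii) there is a square summable majorant on some interval $[N,\infty)$;*
* *(iv) condition (S) fails.*

The proof rests on three lemmas. The first is an inequality of Kato's type that retains the flux (2.1) and allows indefinite diagonal blocks.

**Lemma 3.2.** *Statement (i) implies (ii).*

*Proof.* The class is invariant under $\mathbf J\mapsto-\mathbf J$. We may therefore assume that $\mathbf Ju=iu$ with $0\ne u\in\ell^2$. Put $\rho_n=|u_n|$ and $t_n=b_n\rho_n\rho_{n+1}$. By (2.1),
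$$
j_n:=\operatorname{Im}\langle B_nu_{n+1},u_n\rangle=\sum_{l\le n}\rho_l^2 .
$$
Normalize $u$ so that $j_n\ge1$ for $n\ge N$. Then $t_n\ge j_n\ge1$ for these $n$.

Fix $n>N$. Split $u_n=u^++u^-$ along the spectral subspaces of $A_n$ for $[0,\infty)$ and $(-\infty,0)$. For any $h\in\mathbb C^p$, the number $\langle h,u^+\rangle-\overline{\langle h,u^-\rangle}$ has real part $\operatorname{Re}\langle h,u^+-u^-\rangle$ and imaginary part $\operatorname{Im}\langle h,u_n\rangle$. Since $u^+\perp u^-$, its modulus is at most $|h|\rho_n$. Taking $h=B_nu_{n+1}$ and $h=B_{n-1}^*u_{n-1}$, we obtain
$$
|\operatorname{Re}\langle B_nu_{n+1},u^+-u^-\rangle|\le\sqrt{t_n^2-j_n^2},\qquad
|\operatorname{Re}\langle B_{n-1}^*u_{n-1},u^+-u^-\rangle|\le\sqrt{t_{n-1}^2-j_{n-1}^2}.
$$
Take the real part of the inner product of $(\mathbf Ju)_n=iu_n$ with $u^+-u^-$. The right side contributes zero, while
$$
\langle A_nu_n,u^+-u^-\rangle=\langle|A_n|u_n,u_n\rangle\ge a_n\rho_n^2 .
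$$
As $j_{n-1},j_n\ge1$, inequality (2.2) follows. ∎

**Lemma 3.3.** *Statement (iv) implies (iii).*

*Proof.* There is an $N$ such that $\sum\omega(I_j)\le1$ for every finite family of disjoint admissible segments in $[N,\infty)$. Otherwise we could join infinitely many such families and obtain (S).

Fix $M>N$, and let $g$ be a majorant on $[N,M]$ of least $\ell^2$-norm. It exists because the constraints are closed and $g_ng_{n+1}\ge1/b_n$ excludes zeros. We shall prove that $\|g\|^2\le64$. A diagonal subsequence as $M\to\infty$ then gives (iii).

*Step 1: local majorants.* Let $I$ be admissible. By the Cauchy–Binet formula, $G=\sum_{n\in I}y_ny_n^\top$ has determinant $\omega(I)^2$. Choose $T\in SL_2(\mathbb R)$ with $TGT^\top=\omega(I)I_2$, and put $h^I_n=|Ty_n|$ on $I$ and $h^I_n=0$ elsewhere. Then $h^I$ is a majorant on $I$ and $\|h^I\|^2=2\omega(I)$.

*Step 2: a covering.* Call an admissible $[m,n]\subset[N,M]$ *tight* if $\kappa(m,n)>3/4$. Suppose that $I_1,\dots,I_{j-1}$ have been chosen. Among the tight segments contained in none of them, take one, $[m_j,n_j]$, with the smallest left end. Let $I_j$ be the longest admissible segment in $[N,M]$ that starts at $m_j$. The numbers $m_j$ increase strictly. When the process stops, every tight segment lies in some $I_j$.

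We claim that if $m_{j+1}\in I_j$, then $[m_j,m_{j+1}]$ contains a segment with $\kappa>1/2$. If $n_j\le m_{j+1}$, take $[m_j,n_j]$. Otherwise write
$$
\alpha=m_j,\qquad\beta=m_{j+1},\qquad\gamma=n_j,\qquad\delta=n_{j+1}.
$$
Since $\delta\notin I_j$, we have $\alpha<\beta<\gamma<\delta$ and $\pi\le\varphi_\delta-\varphi_\alpha<2\pi$. Thus $\kappa(\alpha,\delta)\le0$. Also $\kappa(\beta,\gamma)>0$ and $0<\kappa(\gamma,\delta)\le1$. Plücker's identity gives
$$
\tfrac9{16}<\kappa(\alpha,\gamma)\kappa(\beta,\delta)=\kappa(\alpha,\beta)\kappa(\gamma,\delta)+\kappa(\alpha,\delta)\kappa(\beta,\gamma)\le\kappa(\alpha,\beta),
$$
which proves the claim.

Suppose that $m_{j+8}\in I_j$. Then $m_{l+1}\in I_l$ for $j\le l\le j+7$. So $I_j$ contains eight non-overlapping segments with $\kappa>1/2$, contrary to Lemma 2.2. Therefore the $I_j$ split into eight families of disjoint segments, and $\sum\omega(I_j)\le8$.

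*Step 3: comparison.* Define $\tilde g>0$ by $\tilde g^2=\frac34g^2+\sum_j(h^{I_j})^2$. This is a majorant on $[N,M]$: the first term handles the segments that are not tight, and the sum handles the tight ones. By minimality,
$$
\|g\|^2\le\|\tilde g\|^2\le\tfrac34\|g\|^2+16 . \qquad ∎
$$

For $m,n\ge N$ put $w_m(n)=w_n(m)=K(m,n)$ if $m<n$ and $[m,n]$ is admissible. Put $w_m(n)=0$ for all other pairs, including $m=n$. Thus $w_m$ consists of two solutions of $Ly=0$ that start from zero at $m$, one in each direction. Each is replaced by zero from the first point at which it ceases to be positive. This replacement can only increase the value at that point, so
$$
(Lw_m)_n\le0\quad(n>N),\qquad (Lw_m)_m=-2\quad(m>N). \tag{3.1}
$$

**Lemma 3.4.** *If (iii) holds, then there are a majorant $g\in\ell^2$ and a profile $\rho$ on $[N,\infty)$ such that*
$$
g_n=\sup_{m\ge N}\frac{w_m(n)}{g_m},\qquad g_n\le\rho_n\le19g_n . \tag{3.2}
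$$

*Proof.* Start with any majorant in $\ell^2$. For $n=N,N+1,\dots$ in turn, lower $g_n$ to the current value of $\sup_mw_m(n)/g_m$. Each step preserves the majorant property. Later steps cannot decrease this supremum and cannot raise it above $g_n$. So the resulting sequence satisfies the first relation in (3.2).

By (3.1),
$$
a_nw_m(n)/g_m\le b_{n-1}g_{n-1}+b_ng_{n+1}.
$$
Taking the supremum over $m$ gives $(Lg)_n\le0$ for $n>N$.

Put $\tau_n=b_ng_ng_{n+1}\ge1$, so that $1/\tau_n=\kappa(n,n+1)$. Define
$$
c_m=\frac1{\tau_{m-1}}+\frac1{\tau_m},\qquad F=\sum_{m>N}\frac{c_m}{g_m}\,w_m,\qquad \rho=g+F .
$$
Fix $n$. The indices $m$ with $w_m(n)>0$, together with $n$, form an interval. Apply Lemma 2.2 to its parts on the left and on the right of $n$, using finite subsegments if necessary. It shows that the sum of $1/\tau_l$ over the edges $[l,l+1]$ inside this interval is at most $8$. Each such edge enters two of the numbers $c_m$, and at most two boundary edges enter one each. Hence $F_n\le(16+2)g_n$, which gives the second relation in (3.2).

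By (3.1), $(L\rho)_n\le-2c_n/g_n$, so $\rho_n(L\rho)_n\le-c_n$ for $n>N$. Since $t_n\ge\tau_n\ge1$, we get
$$
a_n\rho_n^2\le\Big(t_{n-1}-\frac1{t_{n-1}}\Big)+\Big(t_n-\frac1{t_n}\Big)\le\sqrt{t_{n-1}^2-1}+\sqrt{t_n^2-1}. \qquad ∎
$$

*Proof of Theorem 3.1.* Lemmas 3.2–3.4 give (i)⇒(ii), (iv)⇒(iii) and (iii)⇒(ii). Lemma 2.4 gives (ii)⇒(iii), and also (ii)⇒(i) after taking a tensor product with $I_p$. Finally, a majorant on $[N,\infty)$ satisfies $\omega(I)\le\sum_{n\in I}g_n^2$ for every admissible $I\subset[N,\infty)$. All but finitely many members of a disjoint family lie in $[N,\infty)$, so (iii)⇒(iv). ∎

Lemma 3.2 uses neither $p<\infty$ nor invertibility of $B_n$. Hence (S) also implies selfadjointness when the entries are bounded operators in a Hilbert space.

**Corollary 3.5.** *(i) Condition (S) holds if, for some fixed $\ell$, the sum of $K(n,n+\ell)$ over the admissible segments $[n,n+\ell]$ is infinite. For $\ell=1,2,3$ these sums are*
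$$
\sum\frac1{b_n},\qquad\sum\frac{a_n}{b_{n-1}b_n},\qquad\sum\frac{(a_na_{n+1}-b_n^2)_+}{b_{n-1}b_nb_{n+1}} .
$$
*(ii) If $L$ is not oscillatory, then (S) holds if and only if $L$ is selfadjoint.*

*Proof.* (i) A majorant $g\in\ell^2$ would give $\sum g_ng_{n+\ell}<\infty$.

(ii) The matrix $L$ belongs to $\mathcal J_1(a,b)$, so (S) makes it selfadjoint. If (S) fails, take $N$ so large that all segments in $[N,\infty)$ are admissible and there is a majorant in $\ell^2$ on this interval. Then $K(N,\cdot)$ and $K(N+1,\cdot)$ are independent square summable solutions, so $L$ is not selfadjoint. ∎

## 4. Jacobi matrices with intermediate and unequal deficiency indices

**Proposition 4.1.** *If $L$ is not oscillatory, then $n_+(\mathbf J)=n_-(\mathbf J)$ for every $\mathbf J\in\mathcal J_p(a,b)$.*

*Proof.* Choose $N$ so that all segments $[N,n]$ are admissible. Delete the block rows and columns with $n\le N$, and replace $A_n$ by $A_n+\operatorname{sgn}A_n$, where $\operatorname{sgn}0=1$. The resulting matrix $\mathbf J'$ has the same indices as $\mathbf J$.

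Let $u$ be finitely supported in $(N,\infty)$, and put $\rho_n=|u_n|$. Then $|(\mathbf J'u)_n|\ge(L\rho)_n+\rho_n$, whence
$$
\|\mathbf J'u\|\,\|u\|\ge(L\rho,\rho)+\|u\|^2\ge\|u\|^2 .
$$
Thus $0$ is a point of regular type for $\mathbf J'$, and the indices are equal. ∎

In Lemma 4.2 and Theorem 4.3 we assume that $L$ is oscillatory and (S) fails. We fix $g$ and $\rho$ from Lemma 3.4 and put $z=z[\rho]$. Oscillation allows us to modify the profile on a finite segment.

**Lemma 4.2.** *For every $M\ge N$ there is a nonzero finitely supported sequence $h$, with $0\le h\le\rho$ and $h_n=0$ for $n\le M$, that has the following properties.*

*(a) The sequence $\rho^s=(\rho^2+sh^2)^{1/2}$ is a profile for every $s\ge0$.*

*(b) The phase loss $\delta(s)=\sum_n(\theta_n[\rho]-\theta_n[\rho^s])$ takes all values in $[0,\pi]$ as $s$ runs over $[0,361]$.*

*Proof.* Since $\varphi_n\to\infty$, each $w_m$ has finite support, and these supports move to infinity with $m$. Hence the supremum in (3.2) is attained at some $m(n)$, and $m(n)\to\infty$. By (2.4) and (3.2),
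$$
|\psi_n-\psi_{m(n)}|\ge19^{-2}=1/361 .
$$
So the increasing sequence $\psi_n$ does not converge, and $\psi_n\to\infty$.

Choose $M_1$ so that $w_m$ vanishes on $[N,M]$ for all $m\ge M_1$. Choose a segment $E$ across which $\psi$ increases by at least $2\pi$ and on which $m(n)\ge M_1$. Put
$$
h=\max_{M_1\le m\le M_2}w_m/g_m,\qquad M_2=\max_{n\in E}m(n).
$$
Then $h\le g$, $h=g$ on $E$, and $(Lh)_n\le0$ for $n>N$ by (3.1).

(a) By the Cauchy–Schwarz inequality, $b_n\rho_n^s\rho^s_{n+1}\ge t_n+sb_nh_nh_{n+1}$. Also
$$
\sqrt{(t+x)^2-1}\ge\sqrt{t^2-1}+x\qquad(t\ge1,\ x\ge0).
$$
It remains to add the inequality $sa_nh_n^2\le sb_{n-1}h_{n-1}h_n+sb_nh_nh_{n+1}$ to (2.2) multiplied by $\rho_n^2$.

(b) No angle $\theta_n$ increases with $s$. For $s=361$ we have $(\rho^s)^2\ge2\rho^2$ on $E$, so the angles on the edges of $E$ are at least halved. Thus $\delta(361)\ge\pi$. Finally, $\delta$ is continuous and $\delta(0)=0$. ∎

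**Theorem 4.3.** *For every $p\ge2$ the class $\mathcal J_p^+(a,b)$ contains a matrix with $n_+=0$ and $n_-=p-1$.*

The construction starts from $p$ copies of the scalar matrix of Lemma 2.4, each carrying two waves $z$ and $\bar z$. On every second segment one channel is made heavy. On the other segments the $\bar z$-waves are rotated relative to the $z$-waves. As a result, $p-1$ of the $z$-waves always avoid the heavy channel, while every other solution meets it regularly.

*Proof. Step 1: the segments.* Put $N_1=N+1$. Given $N_j$, take $h^{(j)}$ from Lemma 4.2 with $M=N_j$. Choose $N_{j+1}$ so that $h^{(j)}_n=0$ for $n\ge N_{j+1}-1$. Let
$$
\Delta_j=[N_j,N_{j+1}-1],\qquad\rho^{(j)}=\big(\rho^2+s_j(h^{(j)})^2\big)^{1/2},\qquad z^{(j)}=z[\rho^{(j)}].
$$
For even $j$ put $s_j=\|h^{(j)}\|^{-2}$. For odd $j$ the number $s_j\in[0,361]$ will be chosen in Step 3. If $\delta_j$ is the corresponding phase loss, then
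$$
z_n^{(j)}=z_n\quad(n\le N_j),\qquad z_n^{(j)}=e^{-i\delta_j}z_n\quad(n\ge N_{j+1}-1). \tag{4.1}
$$
The sums $\sum_{n\in\Delta_j}(\rho_n^{(j)})^2$ are bounded in $j$. They are at least $1$ for even $j$. For odd $j$ we have $\rho^{(j)}\le20\rho$.

*Step 2: the matrix and its solutions.* Let $P_j$ be orthogonal projections of rank one in $\mathbb C^p$, also to be chosen. Define $\mathbf J$ by $B_n=-b_nI$, by $A_n=a_nI$ for $n\le N$, and by
$$
A_n=a_n[\rho](I-P_j)+a_n[\rho^{(j)}]P_j,\qquad n\in\Delta_j .
$$
Then $A_n\ge a_nI$. Define unitary matrices
$$
U_j=I-P_j+e^{-i\delta_j}P_j,\qquad S_1=T_1=I,\qquad S_{j+1}=U_jS_j,\qquad T_{j+1}=U_j^*T_j .
$$
For $N_j-1\le n\le N_{j+1}$ put
$$
X_n=\big(z_n(I-P_j)+z_n^{(j)}P_j\big)S_j,\qquad Y_n=\big(\bar z_n(I-P_j)+\bar z_n^{(j)}P_j\big)T_j .
$$
By (4.1) these definitions agree where they overlap. By (2.3), $(\mathbf JX)_n=(\mathbf JY)_n=0$ for $n>N$. Moreover, $\|X_n\|=\|Y_n\|=\rho_n^{(j)}$ on $\Delta_j$.

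*Step 3: choice of the parameters.* Let $e_1,\dots,e_p$ be the standard basis. For even $j$ let $P_j$ project onto $S_je_1$. For $R,\Lambda\in\mathbb C^p$ and $n\in\Delta_j$ we then have
$$
\langle X_nR+Y_n\Lambda,S_je_1\rangle=z_n^{(j)}\langle R,e_1\rangle+\bar z_n^{(j)}\langle\Lambda,T_j^*S_je_1\rangle .
$$
The form $\sum_{n\in\Delta_j}|z_n^{(j)}\alpha+\bar z_n^{(j)}\beta|^2$ on $\mathbb C^2$ has equal diagonal entries, which are at least $1$. Its larger eigenvalue is therefore at least $1$, and has an eigenvector whose coordinates have equal moduli. So the form is at least $\frac12|\alpha+\zeta_j\beta|^2$ for some unimodular $\zeta_j$, which does not depend on the choices made for odd indices.

Let $\xi_2,\xi_4,\dots$ run periodically through $e_1,-e_1,\dots,e_p,-e_p$. For odd $j$ we choose $P_j$ and $s_j$ inductively so that
$$
T_{j+1}^*S_{j+1}e_1=\zeta_{j+1}\xi_{j+1}.
$$
This amounts to $U_j^2x=x'$ for the unit vectors $x=S_je_1$ and $x'=\zeta_{j+1}T_j\xi_{j+1}$. If $x=x'$, take $s_j=0$ and any $P_j$. Otherwise let $P_j$ project onto $x-x'$. Then $(I-P_j)x=(I-P_j)x'$ and $|P_jx|=|P_jx'|$. Hence $P_jx'=e^{-2i\delta}P_jx$ for some $\delta\in[0,\pi)$. By Lemma 4.2(b) we can choose $s_j$ with $\delta_j=\delta$.

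With these choices,
$$
\sum_{n\in\Delta_j}|X_nR+Y_n\Lambda|^2\ge\tfrac12\big|\langle R,e_1\rangle+\langle\Lambda,\xi_j\rangle\big|^2\qquad(j\text{ even}). \tag{4.2}
$$

*Step 4: the indices.* Put $[X,u]_n=b_n(X_n^*u_{n+1}-X_{n+1}^*u_n)$. By (2.3),
$$
[X,X]=2iI,\qquad[Y,Y]=-2iI,\qquad[X,Y]=0 .
$$
Let $u\in\operatorname{dom}\mathbf J^*$ and $f=\mathbf J^*u$. For $n\ge N$ there are unique $R_n,\Lambda_n\in\mathbb C^p$ such that $u_l=X_lR_n+Y_l\Lambda_n$ for $l=n,n+1$. Namely, $2iR_n=[X,u]_n$ and $-2i\Lambda_n=[Y,u]_n$. Formula (2.1) becomes
$$
\operatorname{Im}(\mathbf J^*u,u)=\lim_{n\to\infty}\big(|\Lambda_n|^2-|R_n|^2\big). \tag{4.3}
$$

If $R\perp e_1$, then $|X_nR|=\rho_n|R|$ on the even segments and $|X_nR|\le20\rho_n|R|$ on the odd ones. So $XR$, extended by zero, lies in $\operatorname{dom}\mathbf J^*$. The form (4.3) equals $-|R|^2$ on it. Therefore $n_-\ge p-1$.

Now let $u\in\operatorname{dom}\mathbf J^*$ be arbitrary. We have $[X,u]_n-[X,u]_{n-1}=-X_n^*f_n$, and likewise for $Y$. Write $R(j),\Lambda(j)$ for the values at $n=N_j-1$. By Step 1 and the Cauchy–Schwarz inequality,
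$$
\max_{n\in\Delta_j}\big(|R_n-R(j)|+|\Lambda_n-\Lambda(j)|\big)\le C\|f\|_{\ell^2(\Delta_j)}\to0 . \tag{4.4}
$$
Since also $\|u\|_{\ell^2(\Delta_j)}\to0$, it follows that $\|XR(j)+Y\Lambda(j)\|_{\ell^2(\Delta_j)}\to0$. By (4.2),
$$
\langle R(j),e_1\rangle+\langle\Lambda(j),\xi_j\rangle\to0\quad\text{along even } j .
$$
By (4.4), the increments $R(j+1)-R(j)$ and $\Lambda(j+1)-\Lambda(j)$ tend to zero. The vectors $\xi_j$ run periodically through all $\pm e_l$, so $\Lambda(j)\to0$. Thus the form (4.3) is nonpositive and $n_+=0$. As $(0,p)\notin\mathfrak K_p$, we conclude that $n_-=p-1$. ∎

*Proof of Theorem 1.2.* The class $\mathcal J_1^+(a,b)$ always contains a selfadjoint matrix. Indeed, take the diagonal $\max(a_n,b_{n-1}b_n)$ and apply Corollary 3.5(i) with $\ell=2$ and Theorem 3.1. Case (A) now follows from Theorem 3.1.

If (S) fails, then $\mathcal J_1^+(a,b)$ also contains a matrix with indices $(1,1)$. Direct sums give all pairs $(k,k)$. Together with Proposition 4.1, this proves (B).

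In case (C) let $k<l\le p-1$. Take the direct sum of the following matrices:

* $k$ scalar matrices with indices $(1,1)$;
* the matrix of Theorem 4.3 with blocks of size $l-k+1$;
* $p-l-1$ selfadjoint scalar matrices.

Its indices are $(k,l)$. Complex conjugation of the entries gives $(l,k)$. ∎

**Remark 4.4.** Add to one of these examples a scalar direct summand with diagonal $a_n$ and off-diagonal entries $\min(b_n,1)$. This summand is selfadjoint, and the enlarged matrix has $\mu(A_n)=a_n$ and $\|B_n\|=b_n$ exactly. So for $p\ge2$ no condition on these two sequences implies selfadjointness unless it implies (S). For $p\ge3$ none implies $n_+=n_-$ unless it excludes case (C).

# Part II. Schrödinger and Dirac operators

## 5. Operators with point interactions

Let $0=x_0<x_1<\cdots$, let $X=\{x_n\}$ and $d_n=x_n-x_{n-1}$, and let $\alpha_n=\alpha_n^*\in\mathbb C^{p\times p}$.

### 5.1. Schrödinger operators

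Assume that $x_n\to\infty$ and $\sup d_n<\infty$. Let $\mathbf H_{X,\alpha}$ be the minimal operator in $L^2(\mathbb R_+;\mathbb C^p)$ generated by $-d^2/dx^2+\sum\alpha_n\delta(x-x_n)$ with $f'(0)=0$. Put
$$
r_n=\sqrt{d_n+d_{n+1}},\qquad\tilde\alpha_n=\alpha_n+(d_n^{-1}+d_{n+1}^{-1})I_p,\qquad b_n=(r_nr_{n+1}d_{n+1})^{-1}.
$$
It is proved in [13] for $p=1$, and in [14] for all $p$, that $\mathbf H_{X,\alpha}$ has the same deficiency indices as the Jacobi matrix with $A_n=r_n^{-2}\tilde\alpha_n$ and $B_n=b_nI_p$.

**Theorem 5.1.** *Let $\gamma_n\ge0$. The deficiency indices of the operators $\mathbf H_{X,\alpha}$ with $\mu(\tilde\alpha_n)\ge\gamma_n$ form the set $\mathfrak D$ of Theorem 1.2 for $a_n=\gamma_n/r_n^2$. If $\alpha$ is unrestricted, this set is $\{(0,0)\}$ when $\sum d_n^2=\infty$, and it is all of $\mathfrak K_p$ when $\sum d_n^2<\infty$.*

*Proof.* The corresponding Jacobi matrices lie in $\mathcal J_p(a,b)$ and include all of $\mathcal J_p^+(a,b)$. If $a=0$, the only admissible segments are $[n,n+1]$. Then $L$ is oscillatory and (S) reads $\sum1/b_n=\infty$. Finally,
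$$
d_{n+1}^2\le1/b_n\le\tfrac12d_{n+1}(d_n+2d_{n+1}+d_{n+2}). \qquad ∎
$$

Selfadjointness under the condition $\sum d_n^2=\infty$ is due to [13, 14]. By the theorem, if $p\ge2$, every other set $X$ carries point interactions for which $\mathbf H_{X,\alpha}$ has no selfadjoint extension.

### 5.2. Dirac operators

Now let $x_n\to x_*<\infty$ and $c>0$. Let $\mathbf D_{X,\alpha}$ be the Gesztesy–Šeba realization in $L^2((0,x_*);\mathbb C^{2p})$ of the expression
$$
-ic\begin{pmatrix}0&I_p\\ I_p&0\end{pmatrix}\frac d{dx}+\frac{c^2}2\begin{pmatrix}I_p&0\\0&-I_p\end{pmatrix}.
$$
By [6] and [4, Proposition 5.1], the domain of its adjoint consists of all $f=(f_I,f_{II})\in\bigoplus_nW^{1,2}(x_{n-1},x_n)$ with continuous $f_I$ such that
$$
f_{II}(0+)=0,\qquad f_{II}(x_n+)-f_{II}(x_n-)=-\tfrac ic\alpha_nf_I(x_n).
$$
Here the analogue of case (C) never occurs, and a direct argument suffices.

**Theorem 5.2.** *(i) For every $\alpha$,*
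$$
n_+(\mathbf D_{X,\alpha})=n_-(\mathbf D_{X,\alpha})=\dim\{f_I(x_*-):f\in\operatorname{dom}\mathbf D_{X,\alpha}^*\}.
$$
*(ii) All operators $\mathbf D_{X,\alpha}$ with $\mu(\alpha_n)\ge\gamma_n$ are selfadjoint if and only if*
$$
\sum\min(d_n,d_{n+1})\,\gamma_n^2=\infty. \tag{5.1}
$$
*If (5.1) fails, all pairs $(k,k)$ with $0\le k\le p$ occur.*

*Proof.* (i) Since $f_I\in W^{1,2}(0,x_*)$, the limit $f_I(x_*-)$ exists. Let $E$ be the space of these limits and $r=\dim E$. Integration by parts gives
$$
\operatorname{Im}(\mathbf D^*_{X,\alpha}f,f)=-c\lim_{x\to x_*}\operatorname{Re}\langle f_I(x),f_{II}(x)\rangle .
$$
If $f_I(x_*-)=0$, then $|f_I(x)|^2\le C(x_*-x)$. The limit must then vanish, since otherwise $f_{II}\notin L^2$. So the form is zero on a subspace of codimension $r$, and $n_\pm\le r$.

Take $r$ functions whose limits $\eta_l$ form an orthonormal basis of $E$. Add the $r$ functions $(0,\chi\eta_l)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ near $x_*$. On these $2r$ functions the form has the matrix $-\frac c2\left(\begin{smallmatrix}*&I_r\\ I_r&0\end{smallmatrix}\right)$. It has $r$ positive and $r$ negative eigenvalues, so $n_\pm\ge r$.

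(ii) On an interval of length $d\le x_*$, the endpoint values of $f_{II}$ satisfy $d\,|f_{II}|^2\le C\|f_{II}\|^2_{W^{1,2}}$. The jump condition therefore gives
$$
\sum\min(d_n,d_{n+1})|\alpha_nf_I(x_n)|^2<\infty .
$$
Under (5.1) this forces $f_I(x_*-)=0$.

Suppose that (5.1) fails, and let $p=1$. Assign each $\gamma_n$ to the shorter of the two intervals adjacent to $x_n$. Let $s_n$ be the largest number assigned to $(x_n,x_{n+1})$, or $0$ if there is none. Then $\sum d_{n+1}s_n^2<\infty$.

Put $\sigma_n=(-1)^ns_n$ and $\alpha_n=\sigma_n-\sigma_{n-1}$, so that $|\alpha_n|\ge\gamma_n$. The function equal to $\chi\cdot(1,-i\sigma_n/c)$ on $(x_n,x_{n+1})$ lies in the domain of the adjoint. By (i) the indices are $(1,1)$. Sufficiently large $\alpha_n$ give $(0,0)$, and direct sums give all pairs $(k,k)$. ∎

## 6. Schrödinger operators with a radial minorant

Let $q\in L^\infty_{\rm loc}[0,\infty)$ be real. In this section $K(s,\cdot)$ denotes the solution of $y''=qy$ with $y(s)=0$ and $y'(s)=1$. A compact interval $I$ is *admissible* if $K(s,t)>0$ for all $s<t$ in $I$. We put
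$$
\omega(I)^2=\iint_{s,t\in I,\ s<t}K(s,t)^2\,ds\,dt .
$$

**Theorem 6.1.** *Let $\nu,p\ge1$. The following statements are equivalent.*

*(i) The operator $-\Delta+V$ is essentially selfadjoint on $C_0^\infty(\mathbb R^\nu;\mathbb C^p)$ for every locally bounded measurable Hermitian potential with $V(x)\ge q(|x|)I_p$.*

*(ii) $\sum\omega(I_j)=\infty$ for some sequence of non-overlapping admissible intervals.*

*Proof.* (ii)⇒(i). After adding a constant, we may assume that $V\ge q+1$. Suppose that $0\ne u\in L^2$ and $(-\Delta+V)u=\pm iu$. Then $u\in W^{2,2}_{\rm loc}$. Put
$$
U(r)=r^{(\nu-1)/2}u(r\,\cdot)\in L^2(S^{\nu-1};\mathbb C^p),\qquad\rho=\|U\| .
$$
Polar coordinates add to $V$ a nonnegative angular term and the term $(\nu-1)(\nu-3)/(4r^2)$, which is at least $-1$ for $r\ge1$. Hence $\operatorname{Re}(U'',U)\ge q\rho^2$ for $r\ge1$. By Green's formula, $|\operatorname{Im}(U',U)|=\int_{|x|<r}|u|^2$. We normalize $u$ so that this is at least $1$ for $r\ge R\ge1$.

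On $[R,\infty)$ we then have $\rho>0$ and $\|U'\|^2\ge\rho'^2+\rho^{-2}$. Consequently
$$
\tilde q:=\rho''/\rho-\rho^{-4}\ge q .
$$
The function $z=\rho\exp(i\int\rho^{-2})$ solves $z''=\tilde qz$, and $\operatorname{Im}(\bar zz')=1$. On admissible intervals, Sturm's comparison theorem gives
$$
K(s,t)\le\operatorname{Im}\big(\overline{z(s)}z(t)\big)\le\rho(s)\rho(t).
$$
Thus $\omega(I)\le\int_I\rho^2$ for admissible $I\subset[R,\infty)$. The remaining intervals contribute a finite sum, because $K$ is locally bounded. This contradicts (ii).

(i)⇒(ii). Suppose that (ii) fails. It suffices to give a counterexample with $p=1$.

*Step 1: discretization.* Choose a positive function $\ell\le1$ with Lipschitz constant at most $1/2$ such that $\ell(x)^2\|q\|_{L^\infty(0,x+2)}\le1/100$. Put $x_0=0$, $\ell_n=\ell(x_n)$ and $x_{n+1}=x_n+\ell_n$. Then $x_n\to\infty$ and $\frac12\le\ell_{n+1}/\ell_n\le\frac32$, and every $[x_n,x_{n+2}]$ is admissible. With absolute constants, every solution of $y''=qy$ on $[x_n,x_{n+1}]$ satisfies
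$$
\int_{x_n}^{x_{n+1}}|y|^2\asymp\ell_n\big(|y(x_n)|^2+|y(x_{n+1})|^2\big). \tag{6.1}
$$

Let $y$ be an $\mathbb R^2$-valued solution with $\det(y,y')=1$, and put $y_n=\sqrt{\ell_n}\,y(x_n)$. These are the vectors of Section 2 for the positive coefficients
$$
b_n=1/\det(y_n,y_{n+1}),\qquad a_n=b_{n-1}b_n\det(y_{n-1},y_{n+1}).
$$
Comparing polar angles, we see that $[m,n]$ is admissible exactly when $[x_m,x_n]$ is. The squares of the corresponding quantities $\omega$ are the determinants of $\sum y_ly_l^\top$ and $\int yy^\top$. So (6.1) gives $\omega([m,n])\le C\omega([x_m,x_n])$. Hence (S) fails, and Theorem 3.1 supplies a profile $\rho\in\ell^2$ on some $[N,\infty)$.

Let $Z$ be the continuous function on $[x_N,\infty)$ that solves $Z''=qZ$ between the nodes and satisfies $Z(x_n)=z_n[\rho]/\sqrt{\ell_n}$. By (6.1), $Z\in L^2$. From (2.3) we obtain $\operatorname{Im}(\bar ZZ')=1$ and, for $n>N$,
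$$
Z'(x_n+)-Z'(x_n-)=\alpha_nZ(x_n),\qquad\alpha_n=\ell_n(a_n[\rho]-a_n)\ge0 .
$$

*Step 2: smoothing.* Replace each $\alpha_n\delta(x-x_n)$ by a smooth nonnegative function with integral $\alpha_n$ and support in $[x_n,x_n+\varepsilon_n]$. Let $v$ be the sum of these functions.

On $[x_n,x_{n+1}]$ solve $Y''=(q+v)Y$ with initial data $Z(x_n)$, $Z'(x_n-)$. As $\varepsilon_n\to0$, $Y\to Z$ uniformly on this interval and $Y'\to Z'$ uniformly on its right half. Pass from $Y$ to $Z$ by a fixed smooth cutoff inside the right half.

If the $\varepsilon_n$ are small enough, we obtain a function $u\in W^{2,2}_{\rm loc}$ such that $u\in L^2$ and $-u''+(q+v)u\in L^2$. It coincides with $Z$ immediately to the left of each node. Let $\chi$ be a smooth function that vanishes on $[0,x_{N+1}+1]$ and equals $1$ near infinity. Then $\chi(|x|)|x|^{(1-\nu)/2}u(|x|)$ lies in the maximal domain of $-\Delta+(q+v)(|x|)$. Its flux through the spheres $|x|=x_n$ is a nonzero constant for large $n$. So the maximal operator is not symmetric. ∎

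**Corollary 6.2.** *If $q\le0$, then statement (i) holds if and only if there are non-overlapping intervals $I_j$ with*
$$
|I_j|\int_{I_j}|q|\le1,\qquad\sum|I_j|^2=\infty .
$$

*Proof.* We have
$$
K(s,t)=t-s-\int_s^t(t-x)|q(x)|K(s,x)\,dx .
$$
If $|I|\int_I|q|\le1$, this gives $K(s,t)\ge\frac34(t-s)$ on $I$. Hence $I$ is admissible and $\omega(I)\ge c|I|^2$ with an absolute constant $c>0$.

Conversely, let $I$ be admissible. Then $K(s,t)\le t-s$, so $\omega(I)\le|I|^2$. Also $\int_I(f'^2+qf^2)\ge0$ for all real $f\in W^{1,2}_0(I)$. A trapezoidal $f$ shows that the integral of $|q|$ over the middle third of $I$ is at most $6/|I|$. Either half $I'$ of the middle third has $|I'|=|I|/6$ and $|I'|\int_{I'}|q|\le1$. ∎

## 7. Comparison with known results

**7.1. The Kostyuchenko–Mirzoev criterion.** The idea of summing norms of the Cauchy function over disjoint segments is due to Mirzoev [19] and to Kostyuchenko and Mirzoev [15]. They use the Cauchy function of the given operator, on arbitrary segments, to decide whether its indices are maximal. For $p>1$, divergence of their series excludes only the pair $(p,p)$. Condition (S) uses a scalar comparison matrix and admissible segments only. Its divergence gives selfadjointness for every $p$, and its failure produces counterexamples. The Gram determinant $\omega(I)^2$ is also the basic quantity in the work of Langer, Reiffenstein and Woracek [17] on canonical systems.

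**7.2. Selfadjointness tests.** The first two series in Corollary 3.5 are those of Carleman and of Dennis and Wall [7]. For $p=1$, consider any test whose hypothesis persists when $|A_n|$ is increased and $|B_n|$ is decreased, such as [4, Theorem 2.2]. By Theorem 3.1 its hypothesis implies (S). For $p>1$, the tests of [2, 4] involve products such as $A_n^{-1}B_n$, and those of [23] involve the variation of the entries. They use more information than $\mu(A_n)$ and $\|B_n\|$, and we do not claim to contain them.

The condition $\sum\sqrt{d_nd_{n+1}}\,\gamma_n=\infty$ is used in [4, Section 8] for diagonal $\alpha_n$. It implies (5.1) by the Cauchy–Schwarz inequality.

Corollary 6.2 gives a condition of the Hartman–Ismagilov type [10, 11]. Further sufficient conditions for Schrödinger operators are in [21, 22] and the survey [3]. The new point in Section 6 is necessity, for an arbitrary radial minorant.

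**7.3. Dyukarev's theorem.** Take $a=0$ in Theorem 1.2. Then every pair in $\mathfrak K_p$ is realized with $B_n=b_nI_p$, for *any* sequence with $\sum1/b_n<\infty$. This contains the existence theorem of [8] and shows that its conclusion holds as soon as the Carleman test fails.

**7.4. An example with all three cases.** For large $n$ let
$$
b_n=n^3,\qquad a_n=b_{n-1}+b_n-\gamma n .
$$
By the standard asymptotic theory [24], the equation $Ly=0$ has solutions that behave like $n^{-1\pm\sqrt{1-\gamma}}$. For $\gamma=1$ they behave like $n^{-1}$ and $n^{-1}\log n$. Thus $L$ is selfadjoint exactly when $\gamma\le3/4$, and oscillatory exactly when $\gamma>1$. Theorem 1.2 and Corollary 3.5(ii) give the following.

* If $\gamma\le3/4$, every matrix in $\mathcal J_p(a,b)$ is selfadjoint.
* If $3/4<\gamma\le1$, exactly the pairs $(k,k)$ occur.
* If $\gamma>1$, all pairs in $\mathfrak K_p$ occur.

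For $0<\gamma\le3/4$ the Carleman and Dennis–Wall series converge, and $L$ itself does not satisfy the hypothesis of [4, Theorem 2.2].
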